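\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\bdel}{{\bar\partial}}
\newcommand{\extd}{{\rm d}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title[Calabi--Yau theorem for quantum K\"ahler surfaces]{\rm\large
A NONCOMMUTATIVE CALABI--YAU THEOREM FOR QUANTUM K\"AHLER SURFACES}
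\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the complex Monge--Amp\`ere equation $\omega\wedge\omega=\nu\kappa^2$ on the quantum projective plane and on the product of two standard $q$-spheres, for all $0<q<1$. Every volume form is the square of a unique integrable K\"ahler form in the standard class, and this correspondence is an $L^1$-homeomorphism. No smallness of the data is assumed. On a general homogeneous quantum K\"ahler surface, including any noncommutative 4-torus, we show that the equation has approximate solutions and that they all converge in measure to the same exact solution. The results extend to the 2-Hessian equation in every dimension. The maximum principle is replaced by a reverse Cauchy--Schwarz inequality for noncommutative $(1,1)$-forms which is stable under quantum group translations.
\end{abstract}

\maketitle

\section{Introduction}

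In \cite{Ma}, Majid equipped the standard $q$-sphere with a double complex of forms, a metric, a volume form and a Levi-Civita connection, and showed that it can be regarded as an Einstein space. This has grown into a K\"ahler geometry of the irreducible quantum flag manifolds, with calculi \cite{HK}, K\"ahler forms and Hodge theory \cite{OB,Mat1,DOS}, Levi-Civita connections \cite{BGKO} and results on the Einstein condition \cite{Mat2}. That work concerns the finite-dimensional family of metrics invariant under the quantum group. The aim of \cite{Ma}, however, was a noncommutative theory of gravity, and its axioms allow metrics which are neither invariant nor central. One would therefore like to solve nonlinear field equations in which the metric itself is the unknown.

In K\"ahler geometry the basic such equation is Calabi's, solved by Yau \cite{Yau}. One prescribes the volume form, and with it the Ricci form, of a metric in a given class. In the physical dimension four it reads
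\begin{equation}\label{MA}
\omega\wedge\omega=\nu\,\kappa\wedge\kappa,\qquad \omega=\kappa+i\del\bdel\varphi ,
\end{equation}
and it includes the first heavenly equation of self-dual gravity. Equation (\ref{MA}) makes sense as it stands in a noncommutative calculus, with no ordering to be chosen. Our main result (Theorem~\ref{main}) solves it on the two quantum flag manifolds of this dimension, $\CP^2_q$ and $S^2_q\times S^2_q$. For every volume form there is exactly one integrable solution with $\omega\wedge\kappa\ge0$, and it depends continuously on the data. The classical counterpart for data of this generality is the theorem of Guedj--Zeriahi and Dinew \cite{GZ,Din}; see also \cite{Bou}.

We know of no earlier existence theorem for (\ref{MA}) with large data on a noncommutative space. Moyal versions of the heavenly equation have been studied as integrable systems and order by order in the deformation parameter \cite{Str,MM}, and semilinear elliptic equations on noncommutative tori were treated in \cite{Ros}. A related equation with matrix coefficients is the vector bundle Monge--Amp\`ere equation \cite{Pin}, for which even the preservation of positivity is delicate \cite{BP}. The difficulty is that (\ref{MA}) is now a fully nonlinear system. The maximum principle behind Yau's estimates and the comparison principle behind pluripotential theory are both unavailable.

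Section~2 provides a substitute. Writing $\omega=a\kappa+b$ with $b$ primitive, the equation becomes
\[ a=(|b|^2+\nu)^{1/2},\]
where $|b|^2$ is an operator which need not commute with $\nu$. We show that the right hand side is a $1$-Lipschitz function of $b$ in $L^2$, and that the underlying inequality survives convolution by any state of the quantum group (Proposition~\ref{rcs}). The latter is not a formal consequence of the former, because such a convolution is not an average of automorphisms. The inequality extends one of Araki and Yamagami \cite{AY}, and its proof uses the maximality property of the operator geometric mean \cite{PW}.

Section~3 solves the equation in the algebra of measurable operators, on any homogeneous quantum K\"ahler surface (Theorem~\ref{general}). Several classical ideas enter. Combining an $L^2$-isometry with a Lipschitz nonlinearity is familiar from the Beltrami equation \cite{Boj}, the use of the signature of the wedge product follows \cite{Don}, our subsolutions are modelled on those of Gaveau \cite{Gav}, and the passage to the limit is in the spirit of Minty \cite{Min}.

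It remains possible at that stage that part of the cohomology class is lost in the limit. Sections~4 and~5 exclude this on the quantum flag manifolds. There the only place where it could be lost is the divisor at infinity, and we prove an extension result across that divisor, analogous to the theorem of Skoda and El Mir \cite{Sko,ElM}.

Let us be clear about what is not proved. Our solutions are integrable forms. We show that they are bounded for data near the invariant volume (Proposition~\ref{small}), but we do not prove that smooth data always give smooth solutions. By a K\"ahler form we mean one for which $\omega\wedge\kappa$ and $\omega\wedge\omega$ are positive. This is the usual notion on a classical surface, but we do not claim positivity of $\omega$ as a matrix of operators. In complex dimension $n>2$ the same proofs solve the 2-Hessian equation $\omega^2\wedge\kappa^{n-2}=\nu\kappa^n$, so we keep $n$ general, but they do not solve $\omega^n=\nu\kappa^n$.

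\subsection*{Preliminaries}

Let $\CO(G)$ be the Hopf $*$-algebra of a compact matrix quantum group, with Haar state $h_G$ and counit $\eps$. We suppose $G$ coamenable, meaning that $\eps$ is bounded for the reduced norm. This holds for compact Lie groups and their standard $q$-deformations \cite{Ban}. Let $B$ be a unital $*$-algebra with a left coaction $\Delta_L$, and $\Omega=\bigoplus\Omega^{r,s}$ a covariant $*$-calculus with complex structure, generated by $B$ and $\extd B$ and of top degree $2n\ge4$. Our conventions are those of \cite{OB}, so
\[ \extd=\del+\bdel,\qquad (\del\alpha)^*=\bdel(\alpha^*),\qquad (\alpha\wedge\beta)^*=(-1)^{|\alpha||\beta|}\beta^*\wedge\alpha^*.\]
Elements of $\Omega$ will be called polynomial forms. We speak of a {\em homogeneous quantum K\"ahler manifold} when the following hold.

\begin{enumerate}
\item[(K1)] The coinvariants in $B$ are $\C$, and the isotypic components of $B$ are finite-dimensional. There is a faithful invariant state $h$ on $B$ with bounded GNS representation. It obeys $h(fg)=h(\sigma(g)f)$ for $\sigma=(\chi\tens\id)\Delta_L$, where $\chi$ is a character of $\CO(G)$ acting by positive operators on unitary comodules.
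\item[(K2)] There is a real, closed, central, coinvariant $(1,1)$-form $\kappa$ such that $\kappa^n$ is a basis of $\Omega^{2n}$ over $B$. The integral $\int f\kappa^n=h(f)$ vanishes on exact forms.
\item[(K3)] The primitive forms $\Prim=\{b\in\Omega^{1,1}\,|\,b\wedge\kappa^{n-1}=0\}$ are a finitely generated right module. If $\<b,c\>\in B$ is defined by $\<b,c\>\kappa^n=-b^*\wedge c\wedge\kappa^{n-2}$, then $h\<b,b\>>0$ for $0\ne b\in\Prim$.
\item[(K4)] The Laplacian, defined by $i\del\bdel f\wedge\kappa^{n-1}=(\square f)\kappa^n$, has kernel $\C$.
\end{enumerate}

These are immediate for a noncommutative $2n$-torus with a flat K\"ahler form, where $\chi=\eps$. They hold on an irreducible quantum flag manifold whenever the K\"ahler structure of \cite{Mat1} is positive definite. In Section~4 we check them for our main examples at all $0<q<1$.

The formula for $\sigma$ defines an automorphism of the double complex. It is diagonalisable with positive eigenvalues and obeys $\sigma(\alpha^*)=(\sigma^{-1}\alpha)^*$. As in \cite{KMT},
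\begin{equation}\label{trace}
\int\alpha\wedge\beta=(-1)^{|\alpha||\beta|}\int\sigma(\beta)\wedge\alpha .
\end{equation}
Indeed, this is (K1) for $\beta\in B$, it follows for $\beta\in\extd B$ by Stokes' theorem, and it passes to products. We write $A,\Prim_0,\Omega_0$ for the $\sigma$-fixed parts of $B,\Prim,\Omega$, and $E:\Omega\to\Omega_0$ for the projection along the other eigenspaces. Then $\tau=h|_A$ is a trace. We let $M$ be the finite von Neumann algebra generated by $A$; it is the centraliser of $h$ in $B''$.

Positivity forces us to work in $\Omega_0$. If a real top form $\nu\kappa^n$ defines a positive functional $f\mapsto\int f\nu\kappa^n$, then $h(f\nu)=h(\nu f)$ for all $f$, so $\sigma(\nu)=\nu$. Likewise, if $\omega=\kappa+i\del\bdel\varphi$ is real and $\omega\wedge\kappa^{n-1}$ is positive in this sense, then $\square\varphi\in A$, and so $\omega\in\Omega_0$ by (K4). Accordingly all our completions are completions of $\Omega_0$. A {\em volume form} means $\nu\kappa^n$, or just $\nu$, where
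\[ \nu\in L^1(M),\qquad \nu\ge0,\qquad \ker\nu=0,\qquad \tau(\nu)=1 .\]

We use standard facts about operators affiliated with a von Neumann algebra with finite trace \cite{FK}. They form a complete metrisable topological $*$-algebra under convergence in measure. The product of an $L^1$-bounded sequence and a null sequence is null, Fatou's lemma holds, and the square root is order preserving. If $x_j\to x$ in measure with $x\in L^1$, then $x_j\to x$ in $L^1$ provided either $\|x_j\|_1\to\|x\|_1$, or $|x_j|\le y_j$ with $y_j$ convergent in $L^1$. We also use the Powers--St{\o}rmer inequality $\|x-y\|_2^2\le\|x^2-y^2\|_1$ for $x,y\ge0$.

\section{A reverse Cauchy--Schwarz inequality for $(1,1)$-forms}

Throughout this section and the next we fix a homogeneous quantum K\"ahler manifold. Let $H$ be the completion of $\Prim_0$ for $(b,c)=\tau\<b,c\>$. The right action of $A$ extends to a normal action of $M$. By (\ref{trace}), $b\mapsto b^*$ is antiunitary, so the left action $xb=(b^*x^*)^*$ extends normally as well.

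\begin{lemma}\label{findim}
$H$ has finite dimension as a right $M$-module.
\end{lemma}
\begin{proof}
Choose finitely many generators of $\Prim$ which are eigenvectors of $\sigma$. Multiplying them by the appropriate eigenspaces $B_t=\ker(\sigma-t)$ gives a bounded module map with dense range from a finite sum of spaces $L^2(B_t)$ to $H$. Take a maximal family of partial isometries $v_i$ with orthogonal ranges in the weak closure of $B_t$. By polar decomposition $L^2(B_t)=\bigoplus v_iL^2(M)$. This has dimension $\sum h(v_i^*v_i)=t\sum h(v_iv_i^*)\le t$.
\end{proof}

Hence $\CN={\rm End}_M(L^2(M)\oplus H)$ has a finite trace $\Tr$ extending $\tau$ on the corner $M$, and $H$ is an off-diagonal corner of $L^2(\CN)$. Writing $\dagger$ for Hilbert space adjoints, we have $b^\dagger c=\<b,c\>$, and we put $|b|=(b^\dagger b)^{1/2}$. Bounded, integrable and measurable primitive forms are the elements of the same corner of $\CN$, of $L^1(\CN)$ and of the affiliated operators. We keep the notation $(b,c)=\Tr(b^\dagger c)$ when one form is integrable and the other bounded.

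The left action is a normal homomorphism $M\to\CN$, so it sends projections of small trace to projections of small trace. As $b-ebe=b(1-e)+(1-e)be$, we see for $b_j\in H$ that
\begin{equation}\label{crit}
\begin{gathered}
b_j\to0\ \hbox{in measure}\quad\Longleftrightarrow\\
\|e_jb_je_j\|_2\to0\ \hbox{for some projections $e_j\in M$ with }\tau(1-e_j)\to0 .
\end{gathered}
\end{equation}
This condition is symmetric under $*$. So $*$ extends continuously to measurable forms, and we may speak of real ones. A real measurable $(1,1)$-form is an expression $\omega=a\kappa+b$, with {\em trace part} $a=a^*$ affiliated with $M$ and $b$ real. We set
\[ \CV(\omega)=a^2-|b|^2,\qquad\hbox{so that}\qquad \omega\wedge\omega\wedge\kappa^{n-2}=\CV(\omega)\kappa^n .\]
The second formula is an identity for polynomial forms and is its continuous extension in general. We say that an integrable $\omega$ is {\em in the class of $\kappa$} if it is an $L^1$-limit of forms $\kappa+i\del\bdel\varphi$ with $\varphi=\varphi^*\in A$.

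\begin{lemma}\label{hodge}
There is a contraction $R:L^2(M)\to H$, commuting with $*$, such that
\[ \omega(a):=a\kappa+Ra=\tau(a)\kappa+i\del\bdel\varphi,\qquad \square\varphi=a-\tau(a),\]
for $a\in A$, where $\varphi\in A$. For self-adjoint $a,a'\in L^2(M)$,
\begin{equation}\label{index}
\tau(aa')-(Ra,Ra')=\tau(a)\tau(a').
\end{equation}
\end{lemma}
\begin{proof}
The operator $\square$ is covariant and commutes with $*$. By (K1) and (K4) it is invertible on each nontrivial isotypic component, and these span $\ker h$. So the first formula, with $h$ in place of $\tau$, defines a covariant map $R:B\to\Prim$. For self-adjoint $a,a'\in A$, the left side of (\ref{index}) is $\int\omega(a)\wedge\omega(a')\wedge\kappa^{n-2}$. This equals the right side by Stokes' theorem. In particular $R$ is a contraction on $A$, and we extend by continuity.
\end{proof}

Let $V$ be the real Hilbert space of pairs $v=(b,s)$ with $b=b^*\in H$ and $s=s^*\in L^2(M)$. We put
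\[ |v|=(|b|^2+s^2)^{1/2}\in L^2(M).\]
This has the same norm as $v$, and it is continuous in $v$ by the Powers--St{\o}rmer inequality. For a state $\mu$ on $\CO(G)$ we define the {\em translation} $\Phi_\mu=E\circ(\mu\tens\id)\Delta_L$ on $\Omega_0$. It preserves $\tau$ and commutes with $*$ and $R$.

\begin{propos}\label{rcs}
$\Phi_\mu$ extends to a contraction of $L^2(M)$ and of $H$, and
\begin{equation}\label{key}
(v',\Phi_\mu v)\le\tau\big(|v'|\,\Phi_\mu|v|\big),\qquad\forall v,v'\in V.
\end{equation}
In particular $(v',v)\le\tau(|v'||v|)$ and $\big\||v|-|v'|\big\|_2\le\|v-v'\|_2$.
\end{propos}
\begin{proof}
Let $H_\mu$ be the GNS space of $\mu$, and put
\[ K=H_\mu\tens L^2(B),\qquad K'=H_\mu\tens\big(L^2(\Prim)\oplus L^2(B)\big).\]
By invariance of $h$, the map $v\mapsto\Delta_Lv\in K'$ is isometric. Also $(v',\Phi_\mu v)=(1\tens v',\Delta_Lv)$. This gives the first claim. By continuity we may now suppose that $v=(b,s)$ and $v'=(b',s')$ are polynomial.

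For $x\in\CO(G)\tens B$ put
\[ Xx=\Delta_L(v)\,x,\qquad X'x=x\,(1\tens v').\]
By covariance, $(Xx,Xy)=(x,\Delta_L(|v|^2)y)$. The forms $b',s'$ are real, even and $\sigma$-fixed, so (\ref{trace}) lets us move them around under $\mu\tens\int$. Thus
\begin{align*}
(xb',yb')&=-\big(\mu\tens{\textstyle\int}\big)(b'x^*y\,b'\kappa^{n-2})=(x,y|b'|^2),\\
(xb',\Delta_L(b)y)&=-\big(\mu\tens{\textstyle\int}\big)(b'x^*\Delta_L(b)\,y\,\kappa^{n-2})=(\Delta_L(b)x,yb'),
\end{align*}
and similarly for the second components. Right multiplication is a bounded $*$-antirepresentation of $A$ on $L^2(B)$, since $A$ lies in the centraliser. It follows that $X,X':K\to K'$ are bounded and that $Z=X'^\dagger X$ is self-adjoint. Moreover $\alpha=|X|$ and $\alpha'=|X'|$ commute, because their squares are a left and a right multiplication.

For $\eta>0$ let $\beta=\alpha+\eta$ and $\beta'=\alpha'+\eta$. Then $C=\beta'^{-1}Z\beta^{-1}$ is a contraction, and
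\[ (\beta\beta')^{-1/2}Z(\beta\beta')^{-1/2}=(\beta'\beta^{-1})^{1/2}\,C\,(\beta'\beta^{-1})^{-1/2}.\]
The left side is self-adjoint and the right side has spectral radius at most $1$. So $Z\le\beta\beta'$, and letting $\eta\to0$ gives $Z\le\alpha\alpha'$.

We evaluate this on $\xi=1\tens1$. On the left, $(\xi,Z\xi)=(v',\Phi_\mu v)$. On the right, every polynomial $P$ obeys
\[ \big(\xi,P(\alpha^2)P(\alpha'^2)\xi\big)=\tau\big(P(|v'|^2)\,\Phi_\mu P(|v|^2)\big).\]
Approximating the square root uniformly gives (\ref{key}). For the last statements take $\mu=\eps$, for which $\Phi_\mu=\id$, and expand the squares.
\end{proof}

On $L^2(M)_{\rm sa}\oplus V$ we introduce an indefinite form and a closed convex cone,
\begin{gather*}
Q\big((a,v),(a',v')\big)=\tau(aa')-(v,v'),\\
\CC=\{u\ |\ Q((|w|,w),u)\ge0\ \ \forall w\in V\}.
\end{gather*}
Testing with $\pm w$ shows that the first component of an element of $\CC$ is positive. Proposition~\ref{rcs} says that $(\Phi_\mu|v|,\Phi_\mu v)\in\CC$. In particular $\Phi_\mu$ preserves positivity, so it extends to a contraction of $L^1(M)_{\rm sa}$.

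\begin{lemma}\label{smooth}
There are translations $\Phi_k$, $k\in\N$, each mapping $L^1(M)$ into a finite-dimensional subspace of $A$, such that $\Phi_k\to\id$ strongly on $L^1(M)$, $L^2(M)$ and $H$.
\end{lemma}
\begin{proof}
By coamenability, $\eps$ is a pointwise limit of normal states of $L^\infty(G)$. These are vector states on $L^2(G)$, so $\eps$ is a pointwise limit of states $\mu_k=h_G(x_k^*\,\cdot\,x_k)$ with $x_k\in\CO(G)$. By Schur orthogonality, $\Phi_k=\Phi_{\mu_k}$ kills all but finitely many isotypic components. It converges to the identity on polynomial forms, and hence on the completions by uniform boundedness.
\end{proof}

Finally we record how to truncate. Let $b$ be real and measurable, let $s=s^*\in L^2(M)$, and suppose that $a=(|b|^2+s^2)^{1/2}$ is integrable. Then so is $b$. With $e_i=1_{[0,i]}(a)$, we have
\begin{equation}\label{trunc}
v_i=(e_ibe_i,\,e_ise_i)\in V,\qquad |v_i|\le a,\qquad v_i\to(b,s)\ \hbox{in }L^1\oplus L^2 .
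\end{equation}
Here the inequality follows from $|v_i|^2\le e_ia^2$, and the convergence from normality of the two actions.

\section{The Monge--Amp\`ere equation on homogeneous quantum K\"ahler manifolds}

Fix a volume form $\nu$ and let $s=\nu^{1/2}$. An {\em approximate solution} is a sequence $\omega(a_j)$ with
\[ 0\le a_j\in L^2(M),\qquad \tau(a_j)=1,\qquad \|\CV(\omega(a_j))-\nu\|_1\to0 .\]
A {\em subsolution} is a sequence of self-adjoint $p_k\in A$ with
\[ \tau(p_k)\le1,\qquad u_k=\big(p_k,(Rp_k,\Phi_ks)\big)\in\CC .\]

\begin{propos}\label{exist}
There exist a subsolution and an approximate solution. The latter may be taken to consist of polynomial forms.
\end{propos}
\begin{proof}
Let $0<\lambda<1$. By Lemma~\ref{hodge} and Proposition~\ref{rcs}, the map $a\mapsto|(\lambda Ra,s)|$ is $\lambda$-Lipschitz on $L^2(M)_{\rm sa}$. Its fixed point $a_\lambda\ge0$ obeys
\[ a_\lambda^2=\lambda^2|b_\lambda|^2+\nu,\qquad b_\lambda=Ra_\lambda .\]
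Put $t_\lambda=\tau(a_\lambda)$. Taking the trace and using (\ref{index}), we find
\begin{equation}\label{mass}
\|\CV(\omega(a_\lambda))-\nu\|_1=(1-\lambda^2)\|b_\lambda\|_2^2=1-t_\lambda^2 .
\end{equation}
So $t_\lambda\le1$, and $(1-\lambda)\|b_\lambda\|_2\to0$ as $\lambda\to1$.

For fixed $k$, the element $\big(\Phi_ka_\lambda,(\lambda R\Phi_ka_\lambda,\Phi_ks)\big)$ lies in $\CC$ by Proposition~\ref{rcs}. The $\Phi_ka_\lambda$ form an $L^1$-bounded subset of a finite-dimensional subspace of $A$. Any choice of limit points $p_k$ as $\lambda\to1$ is therefore a subsolution.

Now test $u_k\in\CC$ with $w=(\lambda b_\lambda,s)$. By (\ref{index}),
\[ 0\le t_\lambda\tau(p_k)+(1-\lambda)(b_\lambda,Rp_k)-\tau(s\,\Phi_ks).\]
Hence $\liminf_{\lambda\to1}t_\lambda\ge\tau(s\,\Phi_ks)$ for every $k$. The right side tends to $\tau(\nu)=1$, so $t_\lambda\to1$. By (\ref{mass}), the forms $\omega(a_\lambda/t_\lambda)$ give an approximate solution. Finally, $a\mapsto\CV(\omega(a))$ is continuous from $L^2$ to $L^1$, and the elements $y^*y$ with $y\in A$ are dense in $L^2(M)_+$. So we can replace its terms by polynomial ones.
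\end{proof}

We have no $L^2$-bound on approximate solutions. Their convergence comes instead from the following stability of the equality case in the reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{stable}
Let $v_k=(b_k,s)\in V$ with $\tau|v_k|$ bounded. Let $u_k=(p_k,v_k')\in\CC$, where $p_k\in M$, $\tau(p_k)\le1$ and $v'_k=(b_k',r_k)$. Suppose that $r_k\to s$ in $L^2$ and $Q((|v_k|,v_k),u_k)\to0$. Then $|v_k|-p_k\to0$ and $b_k-b'_k\to0$ in measure.
\end{lemma}
\begin{proof}
We omit the index $k$ and put
\[ x=|v|+\tfrac1k,\qquad \delta=Q((|v|,v),u)+\tfrac1k,\qquad Y=\int_0^\infty e^{-tx}p\,e^{-tx}\,\extd t .\]
Then $\delta\to0$, and $Y$ is a bounded positive solution of $xY+Yx=p$. For self-adjoint $y\in L^2(M)$, the inequality $\tau(Y(x-y)^2)\ge0$ reads
\[ \tau(py)\le\tau(Yx^2)+\tau(Yy^2).\]
We take $y=|v+w|$ with $w\in V$. Since $v,w$ are real,
\[ \tau(Yy^2)=\tau(Y|v|^2)+(w,Yv+vY)+(w,wY).\]
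Also $|v|^2\le x^2$ and $2\tau(Yx^2)=\tau(px)\le\tau(p|v|)+\frac1k$. On the other hand, $u\in\CC$ gives $(v+w,v')\le\tau(py)$. Combining these and changing the sign of $w$, we obtain
\begin{equation}\label{minty}
(w,\,Yv+vY-v')\le\delta+(w,wY),\qquad\forall w\in V.
\end{equation}

First take $w=(0,\delta^{1/2}f(Y))$, where $f(t)=(2t-1)/(2t+1)^2$. On $[0,\infty)$ we have $|f(t)|\le1$ and $tf(t)^2\le1$. So the contraction $W=(2Y-1)(2Y+1)^{-1}$ obeys
\[ \tau(sW^2)\le2\delta^{1/2}+\|s-r\|_1\to0 .\]
For each $c>0$ we have $\tau(W^2)\le\tau(1_{[0,c)}(s))+c^{-1}\tau(sW^2)$. As $\ker s=0$, it follows that $\tau(W^2)\to0$, that is, $Y\to\frac12$ in measure. Since $x$ is bounded in $L^1$,
\[ p-x=x(Y-\tfrac12)+(Y-\tfrac12)x\to0\]
in measure. This is the first claim.

Next put $g=Yb+bY-b'$ and $e=1_{[0,1]}(Y)$, so that $\tau(1-e)\to0$. Taking $w=(\frac12ege,0)$ in (\ref{minty}) gives $\|ege\|_2^2\le4\delta$. So $g\to0$ in measure by (\ref{crit}). As $|b|\le|v|$ is bounded in $L^1$, we also have $Yb+bY-b\to0$ in measure. This gives the second claim.
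\end{proof}

\begin{theorem}\label{general}
Let $\nu$ be a volume form on a homogeneous quantum K\"ahler manifold.
\begin{enumerate}
\item[(i)] All approximate solutions converge in measure to the same real form $\omega_\nu=a\kappa+b$. It is integrable, with $a\ge0$ and $\tau(a)\le1$, and
\[ \omega_\nu\wedge\omega_\nu\wedge\kappa^{n-2}=\nu\kappa^n .\]
\item[(ii)] If volume forms $\nu_i$ converge to $\nu$ in $L^1$, then $\omega_{\nu_i}\to\omega_\nu$ in measure.
\item[(iii)] If $\tau(a)=1$, then approximate solutions converge in $L^1$ and $\omega_\nu$ is in the class of $\kappa$.
\item[(iv)] If $\omega'$ is an integrable form in the class of $\kappa$ with positive trace part and $\CV(\omega')=\nu$, then $\omega'=\omega_\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take any approximate solution $\omega(a_j)$ and any subsolution $p_k$, and put $v_j=(Ra_j,s)$. Then $|v_j|^2-a_j^2=\nu-\CV(\omega(a_j))$, so the Powers--St{\o}rmer inequality gives
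\begin{equation}\label{close}
\big\||v_j|-a_j\big\|_2\to0 .
\end{equation}
By (\ref{index}),
\[ \lim_{j\to\infty}Q((|v_j|,v_j),u_k)=\tau(p_k)-\tau(s\,\Phi_ks)\le1-\tau(s\,\Phi_ks).\]
The right side tends to $0$ with $k$. So there are $j(k)\ge k$ such that Lemma~\ref{stable} applies to $v_{j_k}$ and $u_k$ for every choice of $j_k\ge j(k)$. With (\ref{close}) it shows that $\omega(a_{j_k})-\omega(p_k)\to0$ in measure for every such choice. Hence $\omega(a_j)$ is Cauchy in measure, and $\omega(p_k)$ has the same limit. As the two sequences were chosen independently, the limit $\omega_\nu$ depends on neither. We note for later that
\begin{equation}\label{sublim}
\omega(p_k)\to\omega_\nu\ \hbox{in measure, for every subsolution.}
\end{equation}
The map $\CV$ is continuous in measure, so $\CV(\omega_\nu)=\nu$. Fatou's lemma gives $\tau(a)\le1$, and the equation gives $|b|\le a$.

(ii) For each $i$, choose a term of an approximate solution for $\nu_i$ which is within $1/i$ of $\omega_{\nu_i}$ in measure, and whose image under $\CV$ is within $1/i$ of $\nu_i$ in $L^1$. These terms form an approximate solution for $\nu$, and we apply (i).

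(iii) If $\tau(a)=1$ then $a_j\to a$ in $L^1$, and so $|v_j|\to a$ in $L^1$ by (\ref{close}). As $|Ra_j|\le|v_j|$, also $Ra_j\to b$ in $L^1$. Applying this to a polynomial approximate solution puts $\omega_\nu$ in the class of $\kappa$.

(iv) Write $\omega'=a'\kappa+b'$ as the $L^1$-limit of polynomial forms $\omega(a'_j)$ with $\tau(a'_j)=1$. Put $p_k=\Phi_ka'$, so $\tau(p_k)=1$. Let $c\in\Prim_0$ be real. A finite-dimensional subcomodule containing $c$ has a subcomodule as its orthogonal complement. Hence the $\Phi_k^\dagger c$ lie in a fixed finite-dimensional space of polynomial forms, and they converge to $c$. Passing to the limit in $(c,R\Phi_ka'_j)=(\Phi_k^\dagger c,Ra'_j)$ gives
\begin{equation}\label{dual}
(c,Rp_k)=(\Phi_k^\dagger c,b').
\end{equation}
Let $v_i$ be the truncations (\ref{trunc}) of $(b',s)$. For polynomial $w=(c,r)\in V$, Proposition~\ref{rcs} gives
\[ (w,\Phi_kv_i)\le\tau(|w|\,\Phi_k|v_i|)\le\tau(|w|\,p_k).\]
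By (\ref{dual}) the left side tends to $(w,(Rp_k,\Phi_ks))$ as $i\to\infty$. Such $w$ are dense in $V$, so $p_k$ is a subsolution. Since $p_k\to a'$ in $L^1$, we get $a'=a$ from (\ref{sublim}). Then $\tau(a)=1$, and $\omega_\nu$ is in the class of $\kappa$ by (iii). Letting $k\to\infty$ in (\ref{dual}) shows that a form in this class is determined by its trace part. Hence $\omega'=\omega_\nu$.
\end{proof}

For example, on a noncommutative 4-torus with $\kappa=i\sum\extd z_j\wedge\extd\bar z_j$, the equation for $\omega=i\sum g_{j\bar k}\extd z_j\wedge\extd\bar z_k$ is
\[ g_{1\bar1}g_{2\bar2}+g_{2\bar2}g_{1\bar1}-g_{1\bar2}g_{2\bar1}-g_{2\bar1}g_{1\bar2}=2\nu .\]
The theorem applies for all values of the deformation parameters. We do not know whether $\tau(a)=1$ always holds there. We now turn to the spaces on which we can prove that it does.

\section{Calculus near the hyperplane at infinity of $\CP^n_q$}

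Let $0<q<1$. For the moment we allow $n\ge1$, so as to include $\CP^1_q=S^2_q$. Put $N=n+1$ and let $u_{ij}$ be the generators of $\CO(SU_q(N))$ in the conventions of \cite{OB}; for $N=2$ these are the conventions of \cite{Ma} with $q$ inverted. The algebra $B$ of $\CP^n_q$ is generated by the entries of the projection $p_{ij}=u_{i1}u_{j1}^*$.

We recall the following about its Heckenberger--Kolb calculus \cite{HK,OB,DOS}. With $B^+=B\cap\ker\eps$, the fibre $\Lambda=\Omega/B^+\Omega$ is a finite-dimensional $*$-algebra and a comodule for the Levi subgroup $U_q(n)$. The map $(\id\tens[\ ])\Delta_L$ embeds $\Omega$ in the tensor product $*$-algebra
\[ \CO=\CO(SU_q(N))\tens\Lambda\]
as the cotensor product over $U_q(n)$. The comodules $\Lambda^{1,0}$ and $\Lambda^{0,1}$ are irreducible, with bases $e^+_a=[\del p_{a1}]$ and $e_a^-=(e_a^+)^*=[\bdel p_{1a}]$ for $a>1$. All other $[\del p_{ab}]$ and $[\bdel p_{ab}]$ vanish. There is a form $\kappa$ obeying (K2), and $\Lambda^{1,1}\cong\Lambda^{1,0}\tens\Lambda^{0,1}$ is the sum of $\C[\kappa]$ and, if $n\ge2$, one nontrivial irreducible comodule. The only closed functions are the constants. Condition (K1) holds with $\chi$ a Woronowicz character.

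On $S^2_q\times S^2_q$ we use the graded tensor product of two such calculi, with $\kappa=\kappa_1+\kappa_2$.

\begin{lemma}\label{axioms}
With suitable signs for $\kappa$ and the $\kappa_i$, the spaces $\CP^n_q$ for $n\ge2$ and $S^2_q\times S^2_q$ obey {\rm (K1)--(K4)}, and $\square\le0$.
\end{lemma}
\begin{proof}
On $\CP^n_q$, the Hermitian form $i\,e\wedge e^*\wedge\kappa^{n-1}/\kappa^n$ on $\Lambda^{1,0}$ is invariant. It is nonzero because $\kappa^n\ne0$. By Schur's lemma it is definite, and we choose the sign of $\kappa$ to make it positive. Stokes' theorem gives
\[ -h(f\,\square f^*)=\int i\,\del f\wedge(\del f)^*\wedge\kappa^{n-1}\ge0 .\]
If $\square f=0$, then $\del f=\del f^*=0$, so $f$ is constant. This is (K4).

For $n\ge2$ the primitive part of $\Lambda^{1,1}$ is irreducible, so the form in (K3) is either definite or zero. Let $f$ be real and nonconstant, and let $b$ be the primitive part of $i\del\bdel f$. Stokes' theorem gives $h\<b,b\>=h((\square f)^2)>0$, so the form is positive.

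On the product we orient each factor as above. Then $2\square=\square_1+\square_2$, which gives (K4). The primitive fibre has the orthogonal basis $\kappa_1-\kappa_2$, $e^+\tens e^-$, $e^-\tens e^+$. These have positive square norms, because on each sphere $e^-\wedge e^+$ is a negative multiple of $e^+\wedge e^-$ \cite{Ma}. Conditions (K1) and (K2) pass to the product.
\end{proof}

The hyperplane at infinity is cut out by
\[ \rho=p_{NN}=zz^*,\qquad z=u_{N1}.\]
By \cite{VS}, $B''$ is the algebra of all bounded operators on $\ell^2(\N^n)$, and $\rho$ is the compact injective diagonal operator $q^{2(k_1+\cdots+k_n)}$. The state $h$ has an injective trace class density, and $M$ is the commutant of this density. So $M$ is a direct product of finite-dimensional matrix algebras, and the same holds on $S^2_q\times S^2_q$. On both of our surfaces the sizes of these blocks are unbounded.

We grade $\CO$ by $\deg u_{ij}=\delta_{iN}-\delta_{j1}$ and $\deg\Lambda=0$, so that $\deg x^*=-\deg x$. The quantum matrix relations and their adjoints give, for homogeneous $x\in\CO$,
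\begin{equation}\label{normal}
zx=q^{\deg x}xz,\qquad z^*x=q^{\deg x}xz^*,\qquad \rho x=q^{2\deg x}x\rho .
\end{equation}
Neither $z$ nor $z^*$ is a zero divisor. We measure forms by the norm of $C(SU_q(N))\tens\Lambda$.

\begin{propos}\label{divisor}
There are a real form $D\in\Omega_0^{1,1}$ of degree $0$ and a real multiple $\kappa'$ of $\kappa$ with the following properties.
\begin{enumerate}
\item[(i)] For a polynomial $f$, we have $i\del\bdel f(\rho)=\alpha_f(\rho)D+\beta_f(\rho)\kappa'$, where
\[ \alpha_f(t)=\frac{f(q^2t)-2f(t)+f(q^{-2}t)}{(q-q^{-1})^2\,t},\qquad \beta_f(t)=\frac{f(q^2t)-f(t)}{q^2-1}.\]
\item[(ii)] The trace part of $D$ is $c_0+c_1\rho$, with constants $c_0>0$ and $c_1\in\R$.
\item[(iii)] $D\wedge xD\in\rho\,\CO$ for all $x\in B$.
\end{enumerate}
On $S^2_q\times S^2_q$ the same holds for the elements $\rho,D,\kappa'$ of either factor.
\end{propos}
\begin{proof}
From $\Delta_Lp_{ij}=\sum u_{ia}u_{jb}^*\tens p_{ab}$ we obtain
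\[ \del p_{ij}=\sum_{a>1}u_{ia}u_{j1}^*\tens e_a^+,\qquad \bdel p_{ij}=\sum_{b>1}u_{i1}u_{jb}^*\tens e^-_b .\]
Hence $\bdel p=p\,\bdel p$, and so $\del\bdel p=\del p\wedge\bdel p+p\,\del\bdel p$. For $a,b>1$ this gives $[\del\bdel p_{ab}]=e_a^+\wedge e_b^-$ and $[\del\bdel p_{a1}]=0$. Taking adjoints, $[\del\bdel p_{1b}]=0$. The remaining entry $i[\del\bdel p_{11}]$ is real and $U_q(n)$-invariant, so it is $[\kappa']$ for a real multiple $\kappa'$ of $\kappa$. These formulae show that $\Omega$ is a graded subalgebra of $\CO$, on which $\del$ has degree $1$ and $\bdel$ has degree $-1$. Putting $\psi=\sum_{a>1}u_{Na}\tens e_a^+$ and $D=i\psi\psi^*$, they also give
\[ \del\rho=\psi z^*,\qquad \bdel\rho=z\psi^*,\qquad i\del\bdel\rho=D+\rho\kappa' .\]
As $\rho\in A$, the last equation shows that $D\in\Omega_0^{1,1}$.

(i) Let $[m]=(q^{2m}-1)/(q^2-1)$. By (\ref{normal}) we have $\bdel(\rho^m)=[m]\rho^{m-1}\bdel\rho$ and $\del(\rho^m)=[m]\,\del\rho\,\rho^{m-1}$. Therefore
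\[ i\del\bdel(\rho^m)=[m]\big(1+q^{2-2m}[m-1]\big)\rho^{m-1}D+[m]\rho^m\kappa' .\]
The first coefficient equals $(q^{2m}-2+q^{-2m})/(q-q^{-1})^2$, as required.

(ii) The $p_{ij}$ span the sum of the constants and one nontrivial irreducible comodule. So $\square\rho=-c(\rho-h(\rho))$, with $c>0$ by Lemma~\ref{axioms}. We take $c_0=c\,h(\rho)$.

(iii) Let $y$ be a homogeneous form with $\deg y=l$. Applying $\del$ to $\rho y=q^{2l}y\rho$ gives
\[ \del\rho\wedge y=(-1)^{|y|}q^{2l}\,y\wedge\del\rho+(q^{-2}-1)\rho\,\del y .\]
This is the mechanism behind the one-form representation of $\del$ in \cite{CHZ}. With $y=\del\rho$ it gives $\psi^2=0$, and hence $\psi^{*2}=0$. Cancelling $z^*$, and arguing in the same way with $\bdel$, we get
\[ \psi y\in\C^\times y\psi+\C z\,\del y,\qquad \psi^*y\in\C^\times y\psi^*+\C z^*\bdel y .\]
With $y=\bdel\rho$, the first relation gives $\psi^*\psi\in\C\psi\psi^*+\C\rho\kappa'$. So $\psi^*\psi\psi^*\in\rho\,\CO$. Now for homogeneous $x\in B$,
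\[ \psi\psi^*x\psi\psi^*\in\C\,\psi x(\psi^*\psi\psi^*)+\C z^*\big(\psi(\bdel x)\psi\big)\psi^* .\]
The first term lies in $\rho\,\CO$. So does the second, since $\psi(\bdel x)\psi\in\C z(\del\bdel x)\psi$.

On the product, (i) is a statement about one factor and the proof of (ii) is unchanged. In (iii) we have $D\wedge xD=0$, as $D$ is a top form of one factor.
\end{proof}

By approximation, (i) extends to $f\in C^1[0,q^{-2}]$, and defines $i\del\bdel f(\rho)$ as a norm limit of exact polynomial forms. We call a real form $x\kappa+c$ in the norm closure of $\Omega_0^{1,1}$ {\em semipositive} if $x\ge|c|$. For $0<\eta\le1$ let $G_\eta(t)=(t+\eta)^{-1}$. The next lemma says that, up to a bounded error, the form $G_\eta(\rho)D$ controls its own multiples by functions.

\begin{lemma}\label{dominate}
For homogeneous $g\in A$ there are constants $C_1,C_2$ with the following property. Let $0<\eta\le1$, let $\alpha$ be a real continuous function on $[0,\infty)$ with $|\alpha|\le G_\eta$, and put $\theta=\alpha(\rho)Dg$. Then both forms
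\[ C_1G_\eta(\rho)D\pm(\theta+\theta^*)+C_2\kappa\]
are semipositive.
\end{lemma}
\begin{proof}
All constants below are independent of $\eta$ and $\alpha$. Write $G=G_\eta(\rho)$. By (\ref{normal}), moving a function of $\rho$ past a homogeneous element rescales its argument by a fixed power of $q$. Such a rescaling changes $G_\eta$ by a bounded factor. Hence, for fixed homogeneous $y\in\CO$,
\begin{equation}\label{weight}
|F|\le G_\eta\quad\Longrightarrow\quad\|G^{-1/2}F(\rho)\,y\,G^{-1/2}\|\le C_y .
\end{equation}

Write $\gamma=C_1GD\pm(\theta+\theta^*)=x\kappa+c$. By (\ref{weight}), the trace part of $\theta+\theta^*$ lies between $\pm CG$. By Proposition~\ref{divisor}(ii) and $\rho G\le1$, we can therefore fix $C_1$ and $C_3\ge0$ so that $x\ge G-C_3$.

Next expand $\gamma\wedge\gamma$ and move all functions of $\rho$ to the left. We get finitely many terms $F(\rho)\,g_1D\wedge g_2g_3Dg_4$, with $g_i\in\{1,g,g^*\}$ and $|F|\le CG_\eta^2$. By Proposition~\ref{divisor}(iii), each is $F(\rho)\rho\,y$ for a fixed homogeneous $y\in\CO$. Since $|tF(t)|\le CG_\eta(t)$, (\ref{weight}) gives $x^2-|c|^2=\CV(\gamma)\ge-C_4G$. Hence
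\[ |c|^2\le x^2+C_4(x+C_3)\le(x+C_2)^2,\qquad C_2=\max(C_4,2C_3).\]
Here $x+C_2\ge0$, and taking square roots gives $|c|\le x+C_2$.
\end{proof}

\section{The Calabi--Yau theorem for $\CP^2_q$ and $S^2_q\times S^2_q$}

We can now prove that none of the K\"ahler class escapes to infinity. By a {\em K\"ahler form of full mass} we mean an integrable real form $\omega$ in the class of $\kappa$, with positive trace part, for which $\CV(\omega)$ is a volume form.

\begin{theorem}\label{main}
Let $0<q<1$. On $\CP^2_q$ and on $S^2_q\times S^2_q$, for every volume form $\nu$ there is a unique integrable real $(1,1)$-form $\omega$ in the class of $\kappa$ with
\[ \omega\wedge\omega=\nu\kappa^2,\qquad \omega\wedge\kappa\ge0 .\]
The map $\omega\mapsto\nu$ is a homeomorphism from K\"ahler forms of full mass to volume forms, for the $L^1$ topologies. Every approximate solution converges to $\omega$ in $L^1$. The same holds on $\CP^n_q$, for all $n\ge2$, for the equation $\omega\wedge\omega\wedge\kappa^{n-2}=\nu\kappa^n$ with $\omega\wedge\kappa^{n-1}\ge0$.
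\end{theorem}
\begin{proof}
By Lemma~\ref{axioms} we can apply Theorem~\ref{general}. Write $\omega_\nu=a\kappa+b$. The main task is to show that $\tau(a)=1$. For an integrable real form $\omega'=a'\kappa+b'$, and $\gamma=x\kappa+c$ in the norm closure of $\Omega^{1,1}_0$, we write
\[ [\omega',\gamma]=\tau(a'x)-(b',c).\]
This extends $\int\omega'\wedge\gamma\wedge\kappa^{n-2}$.

Fix a polynomial approximate solution $\omega_j=a_j\kappa+b_j$, and put $v_j=(b_j,s)$. By (\ref{close}) and $|b_j|\le|v_j|$, the $\omega_j$ are bounded in $L^1$. So along a free ultrafilter we obtain a bounded Hermitian functional
\[ T(\gamma)=\lim_j\,[\omega_j,\gamma].\]
It obeys $T(\kappa)=1$, and by Stokes' theorem it kills $\del\Omega_0^{0,1}+\bdel\Omega_0^{1,0}$. It is nonnegative on semipositive forms, by (\ref{close}) and the estimate
\[ (b_j,c)\le\tau(|b_j||c|)\le\tau(|v_j|\,x)\]
from Proposition~\ref{rcs}. Suppose that $P$ is a self-adjoint finite rank operator in the norm closure of $A$. Then $MP$ is finite-dimensional, and so is $HP$ by Lemma~\ref{findim}. Hence $a_jP\to aP$ and $b_jP\to bP$ in norm, and
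\begin{equation}\label{local}
T(\gamma P)=[\omega_\nu,\gamma P].
\end{equation}

We first bound the growth of $T$ towards the divisor. The function
\[ F(t)=(q-q^{-1})^2\sum_{m\ge1}\frac{m\,q^{2m}t}{q^{2m}t+\eta}\]
is of class $C^1$ and has $\alpha_F=G_\eta$. Moreover $\beta_F(t)$ is a constant multiple of $\sum_{m\ge1}q^{2m}t/(q^{2m}t+\eta)$, which is $O(1+|\log\eta|)$ on $[0,1]$. Since $T(i\del\bdel F(\rho))=0$, Proposition~\ref{divisor}(i) gives
\[ T(G_\eta(\rho)D)\le C(1+|\log\eta|).\]
Now let $g=g^*\in A$. Applying Lemma~\ref{dominate} to its homogeneous components, which lie in $A$, we deduce for real continuous $\alpha$ that
\begin{equation}\label{log}
|\alpha|\le G_\eta\quad\Longrightarrow\quad|\Re T(\alpha(\rho)Dg)|\le C_g(1+|\log\eta|).
\end{equation}

Next we cut off on a logarithmic scale. Choose a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $m\ge1$ put
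\[ f_m(t)=\zeta\Big(\frac{\log t}{2m\log q}\Big),\qquad f_m(0)=1 .\]
Then $|\beta_{f_m}|\le C/m$. Also $|\alpha_{f_m}(t)|\le C/(m^2t)$, and $\alpha_{f_m}(t)=0$ for $t\le\eta:=q^{4m+2}$. So $|\alpha_{f_m}|\le2Cm^{-2}G_\eta$. The identity
\[ f\,\del\bdel g-(\del\bdel f)g=\del(f\,\bdel g)+\bdel\big((\del f)g\big)\]
holds for polynomial $f$. By approximation, and then by (\ref{log}), it gives
\begin{equation}\label{noflux}
\Re T\big(f_m(\rho)\,i\del\bdel g\big)=\Re T\big(\alpha_{f_m}(\rho)Dg+\beta_{f_m}(\rho)\kappa'g\big)=O(1/m).
\end{equation}

On $\CP^n_q$ let $P_m=1-f_m(\rho)$. On the product let $P_m=(1-f_m(\rho_1))(1-f_m(\rho_2))$. In both cases $P_m$ has finite rank and $P_m\to1$ strongly. We claim that
\begin{equation}\label{cut}
\Re T\big((i\del\bdel g)P_m\big)\to0 .
\end{equation}
On $\CP^n_q$ this follows from (\ref{noflux}), since $T$ is Hermitian and $T(i\del\bdel g)=0$.

On the product there is one further term, involving $J_m=f_m(\rho_1)f_m(\rho_2)$. For $x\ge0$ the forms $x\kappa_i$ are semipositive. For $f$ in the $i$th factor, $(f-h(f))\kappa_i$ is a norm limit of $\del\bdel$-exact forms. Hence
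\[ T(J_m^2\kappa)\le\sum_iT(f_m(\rho_i)\kappa_i)=\sum_ih(f_m(\rho_i))\,T(\kappa_i)\to0 .\]
For $y\ge0$ we have $\|yJ_m\|_1^2\le\tau(y)\,\tau(yJ_m^2)$. Applying this to $a_j$ and $|b_j|$, and using (\ref{close}), gives $|T(\gamma J_m)|\le C\|\gamma\|\,T(J_m^2\kappa)^{1/2}$. So the further term tends to zero, which proves (\ref{cut}).

By (\ref{local}) and (\ref{cut}), and since $\omega_\nu$ is real and integrable,
\[ [\omega_\nu,i\del\bdel g]=0,\qquad\forall g=g^*\in A .\]
For a subsolution $p_k$ it follows that $[\omega_\nu,\omega(p_k)]=\tau(a)\tau(p_k)\le\tau(a)$. On the other hand, testing $u_k\in\CC$ with the truncations (\ref{trunc}) of $(b,s)$ gives $(v_i,(Rp_k,\Phi_ks))\le\tau(ap_k)$. In the limit this says that
\[ [\omega_\nu,\omega(p_k)]\ge\tau(s\,\Phi_ks).\]
Letting $k\to\infty$, we conclude that $\tau(a)=1$. Existence, uniqueness and $L^1$-convergence now follow from Theorem~\ref{general}(iii),(iv).

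It remains to check continuity in both directions. If $\nu_i\to\nu$ in $L^1$, then $\omega_{\nu_i}\to\omega_\nu$ in measure. The trace parts are positive of trace $1$ and dominate the moduli of the primitive parts, so the convergence is in $L^1$. Conversely, if K\"ahler forms of full mass converge in $L^1$ to another such form, then their volume forms converge in measure. These all have trace $1$, so they converge in $L^1$.
\end{proof}

Since $M$ is a product of matrix algebras, the equation in Theorem~\ref{main} holds as an identity of finite matrices in each block. The only question of regularity is the behaviour of these blocks towards infinity. Near the invariant volume a perturbation argument controls it.

For $x\in\CO(G)$ let $\|x\|_F$ be the Fourier norm. This is the sum, over the irreducible unitary comodules, of the trace norms of the coefficient matrices of $x$. It is submultiplicative and dominates the $C^*$-norm.

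\begin{propos}\label{small}
On each space in Theorem~\ref{main} there are $\delta,C>0$ with the following property. If a volume form $\nu$ lies in the $\|\ \|_F$-closure of $A_{\rm sa}$ and $\|\nu-1\|_F<\delta$, then $\omega_\nu$ is a norm limit of polynomial forms and $\|\omega_\nu-\kappa\|\le C\|\nu-1\|_F$.
\end{propos}
\begin{proof}
Here $B$ is multiplicity-free. Each irreducible component consists of the matrix coefficients $y=m_{\xi,w}$, with $w$ a fixed unit vector and $\xi$ arbitrary, and $\|y\|_F=\|\xi\|$. By covariance $Ry=\sum m_{\xi,w_l}\tens e_l$, where $e_l$ is an orthonormal basis of the primitive fibre and the $w_l$ do not depend on $\xi$. Stokes' theorem gives $h\<Ry,Ry\>\le h(y^*y)$, so $\sum\|w_l\|^2\le1$ by Schur orthogonality. Thus $R$ is bounded for the Fourier norm of coefficients.

It follows that $y\mapsto\CV(\omega(y))$ comes from a bounded bilinear map on the $\|\ \|_F$-closure of $\{y\in A_{\rm sa}\,|\,\tau(y)=0\}$. It preserves this space by (\ref{index}). The equation for $\omega=\kappa+\omega(y)$ is
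\[ 2y=\nu-1-\CV(\omega(y)).\]
For small $\delta$ the contraction principle solves it with $\|y\|_F\le\|\nu-1\|_F<1$. Then $1+y\ge0$, so this solution is $\omega_\nu$ by uniqueness.
\end{proof}

Two problems remain. One is to bound $\omega_\nu$ for all smooth invertible $\nu$, which would be the quantum version of Yau's second order estimate. The other is the equation $\omega^n=\nu\kappa^n$ for $n\ge3$, where a quadratic inequality such as Proposition~\ref{rcs} no longer suffices.

\end{document}
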